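\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\h}{\mathtt{h}}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\COR}{COR}

\begin{document}

\title[Linear Inequalities for Coloring Complexes]{The Linear Inequalities for Coloring Complexes of Combinatorial Hopf Monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Chromatic Polynomials, Quasisymmetric Functions, Combinatorial Hopf Monoids, Flag $f$-vectors, Group Actions}

\begin{abstract}
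We determine all linear inequalities satisfied by the chromatic quasisymmetric functions of linearized Hopf monoids with balanced convex characters. These functions generate a cone with a Catalan number of extreme rays, and the same cone contains every isotypic component of the equivariant invariants. We deduce the optimal form of White's super flawless inequalities for each value of the chromatic number. We also show that the cone has doubly exponentially many facets, and that recognizing the valid inequalities for the chromatic polynomial is coNP-complete. As an application, the Billera--Hetyei inequalities for graded posets hold equivariantly.
\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Aguiar, Bergeron and Sottile \cite{ABS}, a character on a graded connected Hopf algebra assigns a quasisymmetric function to each element. The chromatic symmetric function and the $P$-partition enumerator both arise in this way. White \cite{W1} studied these invariants for linearized Hopf monoids in species, and derived inequalities for their coefficients from a relative simplicial complex, the \emph{coloring complex}. The aim of this paper is to find all of the linear inequalities, with or without a group action. We start with what is known; the terminology is reviewed in Section \ref{sec:digraphs}.

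Fix $n\geq 1$. For $S=\{s_1<\dots<s_k\}\subseteq[n-1]$, let $M_S$ be the monomial quasisymmetric function of the composition $(s_1,s_2-s_1,\dots,n-s_k)$. Let $\h$ be a nonzero structure on an $n$-element set in a linearized Hopf monoid with linearized character $\varphi$. We write its chromatic quasisymmetric function and chromatic polynomial as
\[
\Psi_\varphi(\h)=\sum_{S\subseteq[n-1]}f_SM_S,\qquad
\chi_\varphi(\h,x)=\sum_{j=1}^n f_j\binom xj,\qquad f_j=\sum_{|S|=j-1}f_S .
\]
The main theorem of \cite{W1} says that $(f_S)$ is the flag $f$-vector of the coloring complex $\Sigma_\varphi(\h)$ when $\varphi$ is convex, and that
\begin{equation}\label{eq:white}
f_S\leq f_{S'}\quad(S\subseteq S'),\qquad\qquad (n-j)f_j\leq jf_{j+1}
\end{equation}
when $\varphi$ is balanced convex. These two properties are called \emph{$M$-increasing} and \emph{super flawless}.

For a group $\G\subseteq\Aut(\h)$, the numbers $f_S$ become permutation characters, and we obtain a class function $\Psi_\varphi(\h,\G)$. For each irreducible character $\psi$, we call $\sum_S\langle\psi,f_S\rangle M_S$ an \emph{isotypic component}. The trivial component counts orbits of colorings. White proved in \cite{W2} that \eqref{eq:white} holds for every isotypic component. Stronger conclusions, such as positivity in Gessel's fundamental basis \cite{Ge}, are known when the complex is Cohen--Macaulay or satisfies a Serre condition \cite{W3,W4}. Fundamental positivity fails in general, already for mixed graphs and double posets \cite{W1}. We show that it has a substitute that needs no topological hypothesis.

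\begin{definition}
Let $T\subseteq[n-1]$. An \emph{interval} of $T$ is a nonempty set of the form $T\cap[a,b]$. An \emph{interval system} on $T$ is a family $\I$ of intervals of $T$, possibly empty, in which no member contains another. A \emph{blocker} of $\I$ is a subset of $T$ that meets every member. We set
\[
L_{T,\I}=\sum_{S\text{ a blocker of }\I}M_S,\qquad L_\I=L_{[n-1],\I}.
\]
\end{definition}

Explicitly,
\begin{equation}\label{eq:L}
L_\I=\sum_{\substack{i_1\leq\dots\leq i_n\\ i_a<i_{b+1}\text{ for }[a,b]\in\I}}x_{i_1}\cdots x_{i_n},
\end{equation}
so the fundamental quasisymmetric functions are the $L_\I$ for which $\I$ consists of singletons. The number of interval systems on $[n-1]$ is the Catalan number $\frac1{n+1}\binom{2n}n$ \cite{BH}. Our main result is proved in Section \ref{sec:decomp}. A character of a group is allowed to be zero.

\begin{theorem}\label{thm:main}
Let $\varphi$ be a convex character, and let $\G\subseteq\Aut(\h)$. There are characters $c_{T,\I}$ of $\G$ such that
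\[
\Psi_\varphi(\h,\G)=\sum_{T\subseteq[n-1]}\ \sum_{\I}c_{T,\I}\,L_{T,\I},
\]
and such that, for each $T$, the sum $\sum_\I c_{T,\I}$ is the permutation character on the facets of $\Sigma_\varphi(\h)$ of type $T$.

If $\varphi$ is balanced convex, then $\Psi_\varphi(\h)$ and every isotypic component of $\Psi_\varphi(\h,\G)$ are nonnegative integer combinations of the $L_\I$. Conversely, each $L_\I$ is the chromatic quasisymmetric function of a double poset, and of an acyclic mixed graph, for a balanced convex character.
\end{theorem}

\begin{corollary}\label{cor:main}
For real numbers $(a_S)_{S\subseteq[n-1]}$, the following are equivalent.
\begin{enumerate}
\item We have $\sum a_Sf_S\geq0$ for every structure on $n$ elements, in every linearized Hopf monoid with a balanced convex character.
\item The same inequality holds for all isotypic components of all such structures.
\item The sum of $a_S$ over the blockers $S$ of $\I$ is nonnegative, for every interval system $\I$ on $[n-1]$.
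\end{enumerate}
\end{corollary}

The closest earlier result is due to Billera and Hetyei \cite[Theorem 1]{BH}. They proved that condition (3) characterizes the linear inequalities for flag $f$-vectors of graded posets of rank $n$, and we take interval systems and blockers from them. They number the elements of a poset and then partition its maximal chains. That argument can be adapted to prove Theorem \ref{thm:main} for the trivial group. For other groups an invariant partition of the facets need not exist, as Example \ref{ex:double} shows. We instead choose normal forms in a basic subalgebra of a skew group algebra.

In Section \ref{sec:poly} we turn to the chromatic polynomial. For $1\leq\gamma\leq n$, define $z_j=z_j(n,\gamma)$ by
\[
\sum_jz_jt^j=\begin{cases}t(1+t)^{n-1}&\gamma=1,\\[2pt] t\prod_{a=1}^{\gamma-1}\bigl((1+t)^{\lambda_a}-1\bigr)&\gamma\geq2,\end{cases}
\]
where $\lambda_1,\dots,\lambda_{\gamma-1}$ are integers with sum $n-1$ that differ by at most one.

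\begin{theorem}\label{thm:turan}
Let $\varphi$ be balanced convex, and let $(f_1,\dots,f_n)$ be the coefficients of $\chi_\varphi(\h,x)$ or of one of its isotypic components. If $f_j=0$ for all $j<\gamma$, then
\[
\frac{f_\gamma}{z_\gamma}\leq\frac{f_{\gamma+1}}{z_{\gamma+1}}\leq\dots\leq\frac{f_n}{z_n}.
\]
For every $n$ and $\gamma$, some double poset has $f_j=z_j$ for all $j$.
\end{theorem}

The case $\gamma=1$ is super flawlessness. For $\gamma\geq2$ the first inequality reads $(n-\gamma)f_\gamma\leq2f_{\gamma+1}$, whereas \eqref{eq:white} has $\gamma$ in place of $2$. For $n\leq2\gamma-1$, the theorem says that $(n-j)f_j\leq2(j-\gamma+1)f_{j+1}$. White \cite[Theorem 5]{W4} obtained the factor $j-\gamma+2$ for complexes satisfying Serre's condition $(S_{\gamma-1})$. Theorem \ref{thm:turan} gives the best constants without that condition.

Let $\cQ_n$ be the cone generated by the $L_\I$, and let $\cP_n\subseteq\mathbb R^n$ be its image under $(f_S)\mapsto(f_1,\dots,f_n)$. It is natural to hope for a short list of inequalities, in the style of \eqref{eq:white}, that defines these cones. Billera and Hetyei described the facets of $\cQ_n$ for $n\leq5$, and remarked that even counting them appears very difficult. In Section \ref{sec:facets} we prove that no short list exists.

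\begin{theorem}\label{thm:facets}
\begin{enumerate}
\item Given integers $a_1,\dots,a_n$ in binary, it is coNP-complete to decide whether $\sum a_jf_j\geq0$ on $\cP_n$.
\item There is a constant $c>0$ such that $\cP_n$ has at least $2^{cn^{1/4}}$ facets for all large $n$.
\item For $n\geq3$, the number of facets of $\cQ_n$ lies between $2^{2^{\lfloor n/3\rfloor}}$ and $2^{n2^n}$.
\end{enumerate}
\end{theorem}

We do not determine the exact exponents in Theorem \ref{thm:facets}. We also do not determine which sums of the $L_\I$ occur; for a given $n$ only finitely many do. Section \ref{sec:apps} contains applications to double posets and graded posets.

\section{Coloring Complexes and Convex Digraphs}\label{sec:digraphs}

In this section we recall what we need from \cite{W1}, and we describe the faces of a coloring complex as directed paths.

\subsection{Coloring complexes}

In a linearized Hopf monoid, a coproduct $\Delta_{A,B}(\h)$ of a structure is either zero or a tensor product of two structures. A linearized character takes the values $0$ and $1$ on structures. Let $\h$ be a structure on $N$, where $|N|=n$. A set composition $C=C_1|\cdots|C_k$ of $N$ is \emph{proper} if $\varphi^{\otimes k}\Delta_C(\h)=1$.

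The character is \emph{convex} if, for every $\h$ with $\varphi(\h)=1$, every coarsening of a proper composition is proper. It is \emph{balanced convex} if the following hold:
\begin{enumerate}
\item It equals $1$ on all one-element structures.
\item Every larger structure has a nonzero coproduct $\Delta_{A,B}$ with $A,B\neq\emptyset$.
\item If $\varphi(\h)=1$ and $\Delta_{A,B}(\h)\neq0$, then $\varphi$ equals $1$ on both tensor factors.
\end{enumerate}

The faces of $\Sigma_\varphi(\h)$ are the flags $\emptyset\subset C_1\subset C_1\cup C_2\subset\dots\subset N$ of the proper compositions. We keep $\emptyset$ and $N$ in each flag, and the \emph{type} of a face is the set of cardinalities of its other members. A \emph{facet} is a maximal face. The coefficient $f_S$ counts the faces of type $S$. By naturality, $\G\subseteq\Aut(\h)$ acts on these faces, and the resulting permutation character is the coefficient of $M_S$ in $\Psi_\varphi(\h,\G)$ \cite{W2}.

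\begin{proposition}[{\cite[Sections 4 and 5]{W1}}]\label{prop:white}
Let $\varphi$ be convex.
\begin{enumerate}
\item If $\rho\subseteq\sigma\subseteq\tau$ and $\rho,\tau$ are faces of $\Sigma_\varphi(\h)$, then so is $\sigma$.
\item If two faces share a set $A$, then following the first up to $A$ and the second after $A$ gives a face.
\end{enumerate}
A balanced convex character is convex, and for such a character every facet has type $[n-1]$.
\end{proposition}

\subsection{Convex digraphs}

\begin{definition}
A \emph{convex digraph} of rank $n$ is a finite set $X=X_0\sqcup\dots\sqcup X_n$, with $X_0=\{\hat0\}$ and $X_n=\{\hat1\}$, together with a relation $\to$ such that:
\begin{enumerate}
\item If $x\to y$ with $x\in X_i$ and $y\in X_j$, then $i<j$.
\item If $x_0\to x_1\to\dots\to x_k$ and $x_0\to x_k$, then $x_a\to x_b$ for all $a<b$.
\end{enumerate}
A \emph{face} is a directed path from $\hat0$ to $\hat1$. Its \emph{type} is the set of ranks of its interior vertices. An arrow $x\to z$ is \emph{irreducible} if there is no $y$ with $x\to y\to z$.
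\end{definition}

By (2), a face is maximal exactly when all of its arrows are irreducible. A graded poset with $\hat0$ and $\hat1$ is a convex digraph under the relation $<$.

\begin{lemma}\label{lem:digraph}
If $\varphi$ is convex, then $\Sigma_\varphi(\h)$ is the set of faces of an $\Aut(\h)$-invariant convex digraph on $2^N$, ranked by cardinality.
\end{lemma}
\begin{proof}
Put $A\to B$ if $A\subset B$ are consecutive in some face. This relation is invariant, and each face is a path. Conversely, consider a path $\emptyset=A_0\to\dots\to A_k=N$. Suppose that some face begins with $A_0,\dots,A_i$, where $i<k$. Applying Proposition \ref{prop:white}(2) to it and to a face in which $A_i,A_{i+1}$ are consecutive, we get a face that begins with $A_0,\dots,A_{i+1}$. By induction the path is a face.

Now let $B_0\to\dots\to B_k$, and let $B_0,B_k$ be consecutive in a face $\sigma$. Then $\sigma\cup\{B_1,\dots,B_{k-1}\}$ is a path, and hence a face. For $a<b$, Proposition \ref{prop:white}(1) shows that $\sigma\cup\{B_a,B_b\}$ is a face. Thus $B_a\to B_b$.
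\end{proof}

\subsection{Realizing interval systems}

We use two balanced convex characters from \cite[Sections 6.2 and 6.4]{W1}. For a double poset $(N,\leq_1,\leq_2)$, the function $\Psi_\varphi$ enumerates the $\leq_1$-order-preserving maps $\pi:N\to\mathbb N$ such that $\pi(u)<\pi(v)$ whenever $u<_1v$ and $v<_2u$. For an acyclic mixed graph, it enumerates the maps that weakly increase along directed edges and take distinct values at the ends of undirected edges.

\begin{lemma}\label{lem:realize}
Every $L_\I$ equals $\Psi_\varphi$ for a double poset on $[n]$, and for an acyclic mixed graph on $[n]$.
\end{lemma}
\begin{proof}
Let $\leq_1$ be the usual order. Put $v<_2u$ if $u<v$ and $[u,v-1]$ contains a member of $\I$; this relation is transitive. For the mixed graph, take the directed edges $(u,u+1)$, and an undirected edge $\{a,b+1\}$ for each $[a,b]\in\I$. In both cases the enumerator is \eqref{eq:L}.
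\end{proof}

\section{The Equivariant Decomposition}\label{sec:decomp}

Throughout this section a finite group $\G$ acts on a convex digraph $X$, preserving ranks and arrows. We let $f_S$ be the permutation character on the faces of type $S$. Skew group algebras are treated in \cite{RR}. The normal words below are those of Gr\"obner basis theory for path algebras \cite{FFG}.

\subsection{The skew group algebra}

Let $\Lambda$ be the complex vector space with a basis element $[x,y]$ whenever $x=y$ or $x\to y$. Define $[x,y][y',z]=[x,z]$ if $y=y'$ and $[x,z]$ is a basis element, and let the product be zero otherwise.

This product is associative. Indeed, consider the two bracketings of $[w,x][x,y][y,z]$. If $[w,z]$ is not a basis element, both vanish. If it is, then so are $[w,y]$ and $[x,z]$ by convexity, and both bracketings equal $[w,z]$.

Let $\Gamma=\Lambda\rtimes\G$. It has basis $[x,y]g$, with $g[x,y]=[gx,gy]g$. Let $D_i$ be the span of the $[x,x]$ with $x\in X_i$, and let $E_i=D_i\rtimes\G$. By Maschke's averaging argument, $E_i$ is semisimple, so it is a product of matrix algebras. Choose a set $\Theta_i$ consisting of one primitive idempotent from each factor. For any right $E_i$-module $U$ and left $E_i$-module $V$, we have
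\begin{equation}\label{eq:morita}
E_i=\sum_{e\in\Theta_i}E_ieE_i,\qquad U\otimes_{E_i}V\cong\bigoplus_{e\in\Theta_i}Ue\otimes_\C eV .
\end{equation}
Both $E_0$ and $E_n$ are copies of $\C\G$. For an irreducible character $\psi$, let $e_\psi\in\Theta_0$ be the corresponding idempotent, so that $\dim e_\psi V$ is the multiplicity of $\psi$ in $V$. Let $e_*\in\Theta_n$ be the idempotent of the trivial character.

If $R$ is a $\G$-stable set of arrows from $X_i$ to $X_j$, let $\Gamma(R)$ be the span of the $[x,y]g$ with $(x\to y)\in R$. This is an $(E_i,E_j)$-bimodule. We denote it by $\Gamma_{ij}$ when $R$ consists of all arrows from $X_i$ to $X_j$, and by $\Gamma^\circ_{ij}$ when $R$ consists of the irreducible ones. Comparing bases gives
\begin{equation}\label{eq:split}
\Gamma_{ij}=\Gamma_{ij}^\circ\oplus\sum_{i<l<j}\Gamma_{il}\Gamma_{lj}.
\end{equation}

\begin{lemma}\label{lem:count}
Let $0=s_0<\dots<s_k=n$, and let $R_a$ be a $\G$-stable set of arrows from $X_{s_{a-1}}$ to $X_{s_a}$. Consider the faces whose $a$th arrow lies in $R_a$ for all $a$. The multiplicity of $\psi$ in the permutation module on these faces is
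\[
\sum_{e_1\in\Theta_{s_1},\,\dots,\,e_{k-1}\in\Theta_{s_{k-1}}}\ \prod_{a=1}^k\dim e_{a-1}\Gamma(R_a)e_a,\qquad\text{where }e_0=e_\psi,\ e_k=e_*.
\]
\end{lemma}
\begin{proof}
Let $R$ be a stable set of arrows from $X_i$ to $X_j$, and let $\C R\subseteq\Lambda$ be its span. Multiplication identifies $\C R\otimes_{D_j}E_j$ with $\Gamma(R)$ as a right $E_j$-module. So for a left $E_j$-module $V$,
\[
\Gamma(R)\otimes_{E_j}V\cong\bigoplus_{(x\to y)\in R}[x,y]\otimes[y,y]V .
\]
Here $g$ acts by $[x,y]\otimes v\mapsto[gx,gy]\otimes gv$, and $[x,x]$ projects onto the summands that start at $x$. Begin with the trivial module $E_ne_*$ and apply this formula $k$ times. It shows that
\[
\Gamma(R_1)\otimes_{E_{s_1}}\cdots\otimes_{E_{s_{k-1}}}\Gamma(R_k)e_*
\]
is the permutation module in the statement. Now multiply on the left by $e_\psi$ and use \eqref{eq:morita}.
\end{proof}

\subsection{Normal words}

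For $i<j$, $e\in\Theta_i$ and $e'\in\Theta_j$, fix a basis of $e\Gamma^\circ_{ij}e'$. We call its elements the \emph{letters} from $e$ to $e'$. A \emph{word} is a nonempty sequence of letters, each starting where the previous one ends. The \emph{value} of a word from $e$ to $e'$ is the product of its letters, which lies in $e\Gamma_{ij}e'$. A \emph{factor} of a word is a consecutive subword.

Fix a total order on all letters, and order the words from $e$ to $e'$ lexicographically. Ranks strictly increase along a word, so none of these words is a proper prefix of another. A word is \emph{normal} if its value is not in the span of the values of the smaller words with the same ends.

\begin{lemma}\label{lem:normal}
The values of the normal words from $e\in\Theta_i$ to $e'\in\Theta_j$ form a basis of $e\Gamma_{ij}e'$. Every letter is normal, and every factor of a normal word is normal.
\end{lemma}
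\begin{proof}
By \eqref{eq:morita},
\[
e\Gamma_{il}\Gamma_{lj}e'=\sum_{e''\in\Theta_l}(e\Gamma_{il}e'')(e''\Gamma_{lj}e').
\]
Hence \eqref{eq:split} and induction on $j-i$ show that the values of all words from $e$ to $e'$ span $e\Gamma_{ij}e'$. The normal words are a greedily chosen basis from this spanning family.

A word with at least two letters has its value in the second summand of \eqref{eq:split}. The letters are independent modulo that summand, so they are normal.

Finally, suppose that the factor $v$ of $uvw$ is not normal, where $u$ and $w$ may be empty. Then its value is a linear combination of the values of words $v'<v$ with the same ends. Neither of $v,v'$ is a prefix of the other, so $uv'w<uvw$. Multiplying by the values of $u$ and $w$ shows that $uvw$ is not normal.
\end{proof}

\subsection{The decomposition}

\begin{theorem}\label{thm:digraph}
There are characters $c_{T,\I}$ of $\G$ with $\sum_Sf_SM_S=\sum_{T,\I}c_{T,\I}L_{T,\I}$, such that $\sum_\I c_{T,\I}$ is the permutation character on the facets of $X$ of type $T$.
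\end{theorem}
\begin{proof}
Let $W_\psi$ be the set of all words from $e_\psi$ to $e_*$, normal or not. Suppose that $w\in W_\psi$ passes through the ranks $0=t_0<t_1<\dots<t_k=n$, and set $T(w)=\{t_1,\dots,t_{k-1}\}$. For each non-normal factor of $w$, running from rank $t_a$ to rank $t_b$, record the set $\{t_{a+1},\dots,t_{b-1}\}$. This set is nonempty because letters are normal. The minimal recorded sets form an interval system $\I(w)$ on $T(w)$.

Cut $w$ at the ranks in a set $S\subseteq T(w)$. We claim that all the pieces are normal if and only if $S$ is a blocker of $\I(w)$. If a piece is not normal, then $S$ misses its recorded set. Conversely, if $S$ misses a recorded set, then the corresponding factor lies inside one piece. That piece is not normal, by Lemma \ref{lem:normal}.

Apply Lemma \ref{lem:count} to the bimodules $\Gamma_{ij}$, and compute the dimensions by Lemma \ref{lem:normal}. We find that $\langle\psi,f_S\rangle$ is the number of $w\in W_\psi$ such that $S\subseteq T(w)$ and cutting at $S$ gives normal pieces. By the claim,
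\[
\sum_S\langle\psi,f_S\rangle M_S=\sum_{w\in W_\psi}L_{T(w),\I(w)}.
\]
So the first assertion holds with
\[
c_{T,\I}=\sum_\psi\bigl|\{w\in W_\psi:T(w)=T,\ \I(w)=\I\}\bigr|\,\psi .
\]
Now apply Lemma \ref{lem:count} to the bimodules $\Gamma^\circ_{ij}$. It shows that the number of $w\in W_\psi$ with $T(w)=T$ is the multiplicity of $\psi$ in the permutation module on the facets of type $T$. This is the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:main}]
The decomposition follows from Lemma \ref{lem:digraph} and Theorem \ref{thm:digraph}. If $\varphi$ is balanced convex, there are no facets of type $T\neq[n-1]$, so the characters $c_{T,\I}$ vanish for such $T$. The converse is Lemma \ref{lem:realize}.

In the corollary, (3) implies (2) by the decomposition, (2) implies (1) by taking the trivial group, and (1) implies (3) by Lemma \ref{lem:realize}.
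\end{proof}

As observed in \cite{BH}, the $L_\I$ have distinct $0/1$ coefficient vectors with $f_{[n-1]}=1$. Hence each spans an extreme ray of $\cQ_n$, and none can be omitted from Theorem \ref{thm:main}.

\section{Inequalities for Chromatic Polynomials}\label{sec:poly}

In this section we prove Theorem \ref{thm:turan}, and then give some further explicit inequalities. From now on $d=n-1$, and interval systems are on $[d]$. Let $g_k$ be the number of blockers of size $k$, so that $L_\I$ has $f_j=g_{j-1}$. A \emph{tiling} is an interval system whose members partition $[d]$. For a tiling with lengths $\lambda=(\lambda_1,\dots,\lambda_k)$, the generating polynomial of the blockers is
\[
G_\lambda(t)=\prod_{a}\bigl((1+t)^{\lambda_a}-1\bigr).
\]

\subsection{The optimal super flawless inequalities}

The first lemma is a standard fact about intervals.

\begin{lemma}\label{lem:greedy}
If the smallest blocker of $\I$ has size $k$, then $\I$ has $k$ pairwise disjoint members whose right endpoints form a blocker.
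\end{lemma}
\begin{proof}
Among the members lying entirely to the right of all those chosen so far, choose the one with the least right endpoint, and repeat. Each member contains the right endpoint chosen at the last step for which it was a candidate. So these endpoints form a blocker. The chosen members are disjoint, so no blocker is smaller.
\end{proof}

For polynomials $A=\sum a_it^i$ and $B=\sum b_it^i$ with nonnegative coefficients, write $A\preceq B$ if $a_ib_j-a_jb_i\geq0$ for all $i<j$. When $A$ and $B$ have the same support, this means that $b_i/a_i$ is weakly increasing on it. If the coefficients of $C$ are nonnegative and log-concave with no internal zeros, then their Toeplitz matrix has nonnegative $2\times2$ minors. In that case the Cauchy--Binet formula shows that $A\preceq B$ implies $AC\preceq BC$.

\begin{lemma}\label{lem:balance}
If $1\leq a\leq b-2$, then $G_{(a+1,b-1)}\preceq G_{(a,b)}$.
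\end{lemma}
\begin{proof}
Put $y=1+t$ and $D=a+b-2$. For integers $0\leq u\leq D/2$, let $B_u=y^u+y^{D-u}$. The coefficient of $t^i$ in $B_u$ is $\beta_i=\binom ui+\binom{D-u}i$. For $i\leq D-u$,
\[
\frac{(i+1)\beta_{i+1}}{\beta_i}=\frac D2-i+\Bigl(\frac D2-u\Bigr)\frac{\binom{D-u}i-\binom ui}{\binom{D-u}i+\binom ui}.
\]
Both factors of the last term are nonnegative and weakly decreasing in $u$. The support $[0,D-u]$ also shrinks as $u$ grows. Thus $B_v\preceq B_u$ whenever $u<v$.

Since $y^a-1=t(1+y+\dots+y^{a-1})$, we have
\[
G_{(a,b)}=t^2\sum_uc_uB_u,\qquad G_{(a+1,b-1)}=t^2\sum_uc'_uB_u,
\]
where $c_u=\min(u+1,a)$ and $c'_u=\min(u+1,a+1)$, both halved if $u=D/2$. The ratio $c'_u/c_u$ is weakly increasing. Fix $i<j$, and let $\omega(A,B)=a_ib_j-a_jb_i$. This form is bilinear and alternating, so
\[
\omega\Bigl(\sum c'_vB_v,\sum c_uB_u\Bigr)=\sum_{u<v}(c'_vc_u-c'_uc_v)\,\omega(B_v,B_u)\geq0.\qedhere
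\]
\end{proof}

A ranked poset has the \emph{normalized matching property} if, for every subset of a non-maximal rank level, its upper shadow has at least the same density in the next level. We use the theorem of Harper \cite{Ha} and of Hsieh and Kleitman \cite{HK}: the class of posets with this property and with log-concave rank sizes is closed under products. By double counting, this class contains each Boolean lattice, with or without its least element.

\begin{proof}[Proof of Theorem \ref{thm:turan}]
The inequalities are preserved under sums. Also, if a sum of functions $L_\I$ has $f_j=0$ for $j<\gamma$, then so does each term. By Theorem \ref{thm:main}, it is therefore enough to treat one system $\I$ that has no blocker of size less than $\gamma-1$.

If $\gamma=1$, the blockers form an order filter in $2^{[d]}$. So $g_k/\binom dk$ is weakly increasing, as required.

Let $\gamma\geq2$. By Lemma \ref{lem:greedy}, $\I$ has $\gamma-1$ disjoint members. Enlarge them to a tiling $J_1,\dots,J_{\gamma-1}$, with lengths $\mu$. Every blocker of $\I$ meets every $J_a$. Hence the blockers form an order filter in $\prod_a\bigl(2^{J_a}\setminus\{\emptyset\}\bigr)$, a poset with rank generating function $G_\mu$. By the normalized matching property, $g_k/[t^k]G_\mu$ is weakly increasing for $\gamma-1\leq k\leq d$.

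We can pass from $\mu$ to the balanced partition $\lambda$ by repeatedly replacing two parts $a\leq b-2$ with $a+1$ and $b-1$. Apply Lemma \ref{lem:balance} at each step, multiplying by the remaining factors $(1+t)^{l}-1$ one at a time. All the resulting polynomials have support $[\gamma-1,d]$, so $[t^k]G_\mu/[t^k]G_\lambda$ is weakly increasing. Thus $g_k/[t^k]G_\lambda=f_{k+1}/z_{k+1}$ is weakly increasing.

For the last assertion, apply Lemma \ref{lem:realize} to the empty system if $\gamma=1$, and to a tiling with lengths $\lambda$ otherwise.
\end{proof}

\subsection{Inequalities in the opposite direction}

The inequalities so far bound each coefficient from above by the next. The following ones bound it from below, and require no hypothesis on $\gamma$. An element of a blocker is \emph{removable} if deleting it leaves a blocker.

\begin{proposition}\label{prop:three}
For $2\leq j\leq n-1$ and every integer $u\geq0$, each vector in $\cP_n$ satisfies
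\[
\binom{n-j+1}2f_{j-1}+\frac{u(u+3)}2f_{j+1}\geq u(n-j)f_j .
\]
\end{proposition}
\begin{proof}
It suffices to treat $L_\I$. Let $S$ be a blocker of size $j$ with $r$ removable elements. Let $p$ be the number of pairs whose deletion from $S$ leaves a blocker.

Suppose that $x$ and $y$ are removable, and that some element of $S$ lies between them. A member of $\I$ missing $S\setminus\{x,y\}$ would contain both $x$ and $y$, and hence also that element. So $x$ and $y$ can be deleted together. If $r\geq1$, this gives $p\geq\binom r2-(r-1)=\binom{r-1}2$. Since $(r-u-1)(r-u-2)\geq0$, we obtain
\[
p+\frac{u(u+3)}2\geq ur,
\]
which is also true for $r=0$. Now sum over the $f_{j+1}$ choices of $S$. Supersets of blockers are blockers, so $\sum r=(n-j)f_j$ and $\sum p=\binom{n-j+1}2f_{j-1}$.
\end{proof}

For instance, $f_{n-2}+2f_n\geq f_{n-1}$. The vector $(0,\dots,0,n-1,1)$ comes from the balanced relative complex consisting of a simplex and its faces of codimension one, and it violates this inequality when $n\geq4$. So both parts of \eqref{eq:white} are incomplete for every $n\geq4$.

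\section{Facets}\label{sec:facets}

In this section we prove Theorem \ref{thm:facets}. We repeatedly use that a face or a section of a polyhedron has no more facets than the polyhedron.

\subsection{The cone of polynomials}

The section $f_n=1$ of $\cP_n$ is the convex hull $\Pi$ of the vectors $(g_0,\dots,g_d)$ of all interval systems. Define integer linear forms $\kappa_e$ in these coordinates by
\[
K(q)=\sum_e\kappa_eq^e=\sum_kg_k(1-q)^kq^{d-k}.
\]
For a system $\I$, this is the probability of obtaining a blocker when the elements of $[d]$ are omitted independently with probability $q$. By inclusion--exclusion,
\begin{equation}\label{eq:K}
K(q)=\sum_{\mathcal J\subseteq\I}(-1)^{|\mathcal J|}q^{|\bigcup\mathcal J|}.
\end{equation}

\begin{lemma}\label{lem:tiling}
If the smallest blocker of $\I$ has size $k$, where $1\leq k<d$, then $2g_{k+1}\geq(d-k)g_k$. Equality holds if and only if $\I$ is a tiling with $k$ members.
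\end{lemma}
\begin{proof}
Take $I_1,\dots,I_k$ from Lemma \ref{lem:greedy}, in order from left to right, and let $S=\{b_1,\dots,b_k\}$ be their right endpoints. A blocker of size $k+1$ meets every $I_a$. Either it has one element outside these intervals, or it has two elements in one of them, and no other element is removable. So it has at most two removable elements. The total number of removable elements over all such blockers is $(d-k)g_k$, which proves the inequality. Tilings give equality.

Suppose that equality holds. Then for each $x\notin S$, the blocker $S\cup\{x\}$ has a removable element $b_a$, and necessarily $x\in I_a$. Hence the $I_a$ partition $[d]$. Any other member $J$ neither contains nor lies in one of them. So $J$ lies in some $I_a\cup I_{a+1}$, contains $b_a$, and omits both $b_{a+1}$ and the left endpoint $x$ of $I_a$. Then $x\notin S$, and $b_a$ is the only element of $S\cup\{x\}$ in $J$. Thus $b_a$ is not removable, a contradiction.
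\end{proof}

The \emph{correlation polytope} $\COR(r)$ is the convex hull of the vectors $(x_ix_j)_{i\leq j}$ with $x\in\{0,1\}^r$.

\begin{proposition}\label{prop:cor}
If $r\geq2$ and $d\geq70r^4$, then some face of $\Pi$ maps linearly onto $\COR(r)$.
\end{proposition}
\begin{proof}
We first fix parameters. Choose a prime $p$ with $r<p\leq2r$, and put $W=4p^2$. For $1\leq i\leq r$, let
\[
w_i=2p^2+2pi+(i^2\bmod p),
\]
so that $W/2<w_i<W$. The sums $w_i+w_j$ with $i\leq j$ are distinct, since such a sum determines $i+j$ and the residue of $i^2+j^2$. This is the construction of Erd\H os and Tur\'an \cite{ET}.

Let $k=r+1$. Let $s$ be the least integer exceeding $(r+2)W$ with $s\equiv d\pmod k$, and put $m=(d-s)/k$. We have $(k+1)s\leq2r(32r^3+2r)<d$. Hence
\[
2W<s<m,\qquad d=km+s<(k+1)m .
\]

We now list linear forms. Each will be nonnegative on every system on which all earlier forms vanish. Their common zero set in $\Pi$ is therefore a face, spanned by the systems on which they all vanish.

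(i) Take $-\kappa_1,\dots,-\kappa_{m-1}$. If $\I$ has no member of size less than $e$, then by \eqref{eq:K}, $-\kappa_e$ counts its members of size $e$. So these forms all vanish exactly when every member has size at least $m$. In that case there are no $k+1$ disjoint members, and Lemma \ref{lem:greedy} gives a blocker of size at most $k$.

(ii) Take $g_{k-1}$, and then $2g_{k+1}-(d-k)g_k$. By Lemma \ref{lem:tiling}, the systems that remain are the tilings with lengths $m+\delta_1,\dots,m+\delta_k$, where $\delta_a\geq0$ and $\sum\delta_a=s$. For these, $K=\prod_a(1-q^{m+\delta_a})$. Let $\mu_e$ be the number of indices $a$ with $\delta_a=e$. Since $2W<s<m$, for $0\leq e\leq2W$ we have
\[
-\kappa_{m+e}=\mu_e,\qquad\kappa_{2m+e}=|\{a<b:\delta_a+\delta_b=e\}|.
\]

(iii) Take $-\kappa_{m+e}$ for all $e\in[1,2W]\setminus\{w_1,\dots,w_r\}$. On the systems that remain, every $\delta_a\leq2W$ is zero or one of the $w_i$. Since $w_l<w_i+w_j$ for all $i,j,l$, and the sums are distinct,
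\[
\kappa_{2m+2w_i}=\binom{\mu_{w_i}}2,\qquad\kappa_{2m+w_i+w_j}=\mu_{w_i}\mu_{w_j}\quad(i<j).
\]

(iv) Take $\kappa_{2m+2w_i}$ for $1\leq i\leq r$. On the systems that remain, $x_i:=\mu_{w_i}$ lies in $\{0,1\}$.

Every $x\in\{0,1\}^r$ occurs: take $\delta_i=x_iw_i$ for $i\leq r$, and $\delta_k=s-\sum x_iw_i$, which exceeds $2W$. Therefore the forms $y_{ii}=-\kappa_{m+w_i}$ and $y_{ij}=\kappa_{2m+w_i+w_j}$, for $i<j$, map the face onto $\COR(r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:facets}, parts (1) and (2)]
Kaibel and Weltge \cite{KW}, sharpening \cite{FMPTW}, proved that every polytope with an affine map onto $\COR(r)$ has at least $(3/2)^r$ facets. Part (2) follows from Proposition \ref{prop:cor} with $r=\lfloor(d/70)^{1/4}\rfloor$.

For part (1), an invalid inequality is certified by an interval system. Its vector can be computed in polynomial time, because $f_j$ counts the $j$-step paths from $0$ to $n$ along those arrows $a\to b$, with $a<b$, for which $[a+1,b-1]$ contains no member. So the problem is in coNP.

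For hardness, we use that it is NP-complete to decide whether a graph $([r],E)$ has a cut with at least $t$ edges \cite{GJS}. We may assume that $1\leq t\leq\binom r2$. Take $d=70r^4$, and let $\ell_1,\dots,\ell_\nu$ be the forms in (i)--(iv), in order. Put
\[
\ell_{\nu+1}=(t-1)g_d-\sum_{ij\in E}(y_{ii}+y_{jj}-2y_{ij}).
\]
Since $g_d=1$, this form is nonnegative on the face exactly when there is no such cut.

On every system we have $g_k\leq2^d$ and $|\kappa_e|\leq3^d$, so each $\ell_a$ is an integer of absolute value at most $4^d$. Hence
\[
\ell=\sum_{a=1}^{\nu+1}(4^d+1)^{\nu+1-a}\ell_a
\]
has the sign of the first nonzero $\ell_a$. Thus $\ell$ is positive on the systems outside the face, and equals $\ell_{\nu+1}$ on the others. So $\ell\geq0$ on $\cP_n$ if and only if there is no cut of size at least $t$. There are $O(d)$ forms, so the coefficients of $\ell$ can be computed in polynomial time.
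\end{proof}

\subsection{The cone of quasisymmetric functions}

We find a cross-polytope inside $\cQ_n$. It is the polytope of full correlations in the Bell inequalities of Werner and Wolf \cite{WW} and \.Zukowski and Brukner \cite{ZB}.

\begin{proof}[Proof of Theorem \ref{thm:facets}, part (3)]
There are at most $4^n$ generators, and each facet is determined by at most $2^{n-1}$ of them. This gives the upper bound.

Let $r=\lfloor n/3\rfloor$. Let $J_i=\{3i-2,3i-1\}$ for $i\leq r$, and let $Y=[d]\setminus\bigcup J_i$. Consider the face $F$ of $\cQ_n$ on which $f_S=0$ whenever $Y\not\subseteq S$ or $S$ misses some $J_i$. We have $L_\I\in F$ exactly when each point of $Y$ is a singleton member of $\I$ and each $J_i$ contains a member.

The remaining coordinates are indexed by the nonempty sets $S\cap J_i$, so $F\subseteq(\mathbb R^3)^{\otimes r}$. Inside $J_i$, the system consists of $J_i$, or of one singleton, or of both singletons. These four choices are independent for different $i$. Hence $F$ is generated by the tensors $\bigotimes_i(1,u_i,v_i)$ with $u_i,v_i\in\{0,1\}$. After a change of basis in each factor, the generators become
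\[
\bigotimes_{i=1}^r(\mathbf e_0+\epsilon_i\mathbf e_{a_i}),\qquad\epsilon_i\in\{\pm1\},\ a_i\in\{1,2\}.
\]
Let $U$ be the span of $\mathbf e_0^{\otimes r}$ and the $2^r$ tensors $\mathbf e_{a_1}\otimes\dots\otimes\mathbf e_{a_r}$. The coordinate projection onto $U$ sends the generator above to
\[
\mathbf e_0^{\otimes r}+\epsilon_1\cdots\epsilon_r\,\mathbf e_{a_1}\otimes\dots\otimes\mathbf e_{a_r}.
\]
This vector is the average of all generators with the same $a_i$ and the same product of signs, so it lies in $F$. Therefore $F\cap U$ equals the projection of $F$, which is the cone over a cross-polytope of dimension $2^r$. That cone has $2^{2^r}$ facets.
\end{proof}

\section{Applications}\label{sec:apps}

Theorems \ref{thm:main} and \ref{thm:turan} apply to every balanced convex character in \cite[Section 6]{W1}. These include the characters for defective colorings and subcolorings of graphs, and those for mixed graphs, rooted graphs, antimatroids and generalized permutohedra. We describe two cases in more detail.

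\subsection{Double posets}

The facets of the coloring complex of a double poset are the linear extensions of $\leq_1$. Thus Theorem \ref{thm:main} extends to arbitrary double posets the expansion of a $(P,\omega)$-partition enumerator over linear extensions \cite{Ge}.

\begin{corollary}
The partition enumerator of a double poset is a sum of functions $L_\I$, with one term for each linear extension of $\leq_1$. For any group of automorphisms, the enumerator of orbits of partitions is such a sum, with one term for each orbit of linear extensions.
\end{corollary}

\begin{example}\label{ex:double}
Take the double poset from \cite[Section 6.4]{W1} in which $a$ and $c$ both lie below $b$ and $d$ in $\leq_1$, while $b<_2c$ and $d<_2a$. Let $\G$ be generated by $(a\,c)(b\,d)$, and let $\varepsilon$ be its nontrivial irreducible character. Then
\begin{align*}
\Psi_\varphi(\h,\G)&=M_{\{2\}}+(1+\varepsilon)\bigl(M_{\{1,2\}}+M_{\{1,3\}}+M_{\{2,3\}}+2M_{\{1,2,3\}}\bigr)\\
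&=L_{\{\{2\}\}}+L_{\{\{1\},\{3\}\}}+\varepsilon\bigl(L_{\{\{1\},\{2,3\}\}}+L_{\{\{2\},\{3\}\}}\bigr).
\end{align*}
The $\varepsilon$-component has a negative coefficient in the fundamental basis. Moreover, $\G$ acts freely on the four facets, while $f_{\{2\}}$ is the trivial character. So no decomposition can come from a partition of the facets into $\G$-stable sets.
\end{example}

\subsection{Graded posets}

In a graded poset every facet has type $[n-1]$. Combining Theorem \ref{thm:digraph} with \cite[Theorem 1]{BH} gives the following.

\begin{corollary}
Suppose that $\sum a_Sf_S\geq0$ holds for all graded posets of rank $n$. Let a finite group act by automorphisms on such a poset. Then the inequality remains true when $f_S$ is replaced by the multiplicity of any fixed irreducible character in the permutation module on chains with rank set $S$. In particular, it holds for the numbers of orbits of chains.
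\end{corollary}

For example, in rank $4$ the Billera--Liu inequality (see \cite{BH}) becomes the statement that $f_{\{1,3\}}+f_{\{2\}}-f_{\{1\}}-f_{\{3\}}$ is a character. Finally, the flag $f$-vectors of graded posets of rank $n$ generate a cone with closure $\cQ_n$ \cite{BH}. So Theorem \ref{thm:facets} also applies to the linear inequalities for flag numbers and chain numbers of graded posets.

\end{document}
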